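# Infinitary Confluence and Unique Normal Forms for Weakly Orthogonal Systems: A Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which weakly orthogonal first-order infinitary term rewriting systems are confluent and which have unique normal forms.

Infinitary confluence ($\mathrm{CR}^\infty$) holds exactly when there is at most one collapsing rule and its left-hand side contains only one variable. Uniqueness of infinitary normal forms ($\mathrm{UN}^\infty$) holds exactly when at most one collapsing rule is *rotating*, a syntactic condition on the collapsing rules alone. In particular, every system with one collapsing rule is $\mathrm{UN}^\infty$. This answers a question of Endrullis, Grabmayer, Hendriks, Klop and van Oostrom.

Both criteria come from a theorem about all weakly orthogonal systems: they are Church–Rosser modulo an explicit class of infinite terms, called towers.

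## 1. Introduction

For orthogonal systems, the effect of collapsing rules on infinitary rewriting is known from the work of Kennaway, Klop, Sleep and de Vries [KKSV95]; see also [Ter03, Ch. 12]. Normal forms are unique, and confluence holds up to hypercollapsing subterms. Confluence proper holds exactly for the *almost non-collapsing* systems. These have at most one collapsing rule, whose left-hand side contains only one variable. Confluence up to hypercollapsing subterms has been extended to fully-extended orthogonal higher-order systems [KS09], and to systems with certain overlaps at the root but none elsewhere [Cza15].

Weakly orthogonal systems allow overlaps at any position, as long as the critical pairs are trivial. Endrullis, Grabmayer, Hendriks, Klop and van Oostrom [EGH+10, EGH+14] proved $\mathrm{CR}^\infty$ for such systems when no rule is collapsing. They also showed that the two rules $\mathsf P(\mathsf S(x))\to x$ and $\mathsf S(\mathsf P(x))\to x$ violate $\mathrm{UN}^\infty$, and asked whether $\mathrm{UN}^\infty$ holds with one collapsing rule [EGH+14, Section 8].

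We settle these properties for all weakly orthogonal systems. Call a rule *rotating* if it has the form $U[V[x]]\to x$, where $U,V$ are non-empty contexts without variables and $V[U[x]]\to x$ is also a rule, possibly the same one. We prove:

1. $\mathrm{CR}^\infty$ holds if and only if the system is almost non-collapsing (Theorem 6.4).
2. $\mathrm{UN}^\infty$ holds if and only if at most one rule is rotating. The same condition characterizes the normal form property (Theorem 6.5).
3. In every system, two terms are convertible if and only if they have reducts that agree up to towers (Theorem 7.4).

Neither the signature nor the set of rules has to be finite.

Section 3 contains the negative results, and Section 4 a version of the strip lemma. The main difficulty is that, unlike in orthogonal systems, a reduction below the root can destroy a collapsing redex at the root. We analyze this in Section 5. Section 6 proves confluence modulo towers and the two criteria. Section 7 passes from peaks to arbitrary conversions.

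## 2. Basic Definitions

We follow [EGH+14] and [Ter03, Ch. 12]. Terms may be infinite, and symbols have finite arities. In a rule $\ell\to r$, the term $\ell$ is finite and not a variable, while $r$ may be infinite and uses only variables of $\ell$. Rules that differ by a renaming are identified. We assume that fresh variables are always available. We write $p\le q$ if the position $p$ is at or above $q$. A term or context is *closed* if it contains no variables.

Throughout, the infinitary term rewriting system (iTRS) is **weakly orthogonal**: it is left-linear and all its critical pairs are trivial. A *redex* in a term is given by a position and a rule matching there. Its *pattern* is the set of positions matched by function symbols of the rule's left-hand side. Two redexes *overlap* if their patterns intersect. We say that a term *is* a redex if it has one at the root. Apart from left-linearity we use only the following fact.

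> **(WO)** Contracting either of two overlapping redexes gives the same term.

We write $\to^*$ for finite reduction and $\to^\infty$ for strongly convergent reduction of any ordinal length. If $t\to^\infty s$, then $s$ is a *reduct* of $t$ and $t$ is an *ancestor* of $s$. A reduction without root steps is *internal*, written $\to^\infty_{>0}$. Conversion $=^\infty$ is the equivalence relation generated by $\to^\infty$.

The Compression Lemma [Ter03, Theorem 12.7.1] states that, in a left-linear iTRS, $t\to^\infty s$ can always be realized by a reduction of length at most $\omega$. In particular, $t\to^*t'\to^\infty_{>0}s$ for some $t'$. We also use two routine facts. Reductions in pairwise parallel subterms can be merged into one reduction. An infinite sequence of consecutive reductions is strongly convergent if their minimal depths tend to infinity.

We consider four properties, each of which implies the next.

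- $\mathrm{CR}^\infty$: convertible terms have a common reduct.
- $\mathrm{NF}^\infty$: a term convertible to a normal form reduces to it.
- $\mathrm{UN}^\infty$: convertible normal forms are equal.
- $\mathrm{UN}^\infty_\to$: normal forms with a common ancestor are equal.

A *context* $K$ has exactly one hole. Its *spine* consists of the positions strictly above the hole, and $|K|$ is the depth of the hole. We write $KK'$ for $K[K']$. Under this product, contexts form a free monoid generated by those with $|K|=1$. Its identity is the empty context $\Box$. An infinite product of non-empty contexts is a term.

If $K,K'$ are finite and $K[w]=K'[w']$ is infinite, then the two holes cannot be parallel. So one of $K,K'$ is a prefix of the other, and we say that they are *comparable*.

A rule is *collapsing* if it has the form $C[x]\to x$. We then call $C$ a *collapsing context*, and any term $C\theta[w]$ a *$C$-redex*. Here the substitution $\theta$ instantiates the variables of $C$. Thus a system is almost non-collapsing if it has at most one collapsing rule and the context of that rule is closed. In examples with unary symbols we write terms as words, with $\varepsilon$ for the empty word.

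## 3. Counterexamples to $\mathrm{UN}^\infty$ and $\mathrm{CR}^\infty$

**Example 3.1.** Under the rules $\mathsf{PS}\to\varepsilon$ and $\mathsf{SP}\to\varepsilon$, the word $\mathsf P\,\mathsf S^2\,\mathsf P^3\,\mathsf S^4\cdots$ has the normal forms $\mathsf P^\omega$ and $\mathsf S^\omega$ [EGH+14, Section 3]. It is not essential that the two rules overlap each other. Consider the weakly orthogonal system
$$\mathsf{aa}\to\varepsilon,\qquad \mathsf{bb}\to\varepsilon .$$
Substituting $\mathsf{ab}$ for $\mathsf P$ and $\mathsf{ba}$ for $\mathsf S$ gives a word with the normal forms $(\mathsf{ab})^\omega$ and $(\mathsf{ba})^\omega$.

Both systems contain contexts that can be cancelled from either side.

**Definition 3.2.** A non-empty closed context $U$ is a *unit* if there is a non-empty closed context $V$ such that $UV$ and $VU$ are both collapsing contexts. The context $UV$ and its rule are then called *rotating*.

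**Lemma 3.3.** *Let $U$ be a unit, with $V$ as above, and let $W$ be a non-empty context.*

1. *If $U[w]\to v$ is a step that does not take place inside $w$, then $w=V[v]$. In particular, $U[y]$ is a normal form and $V$ is determined by $U$. We write $\overline U=V$.*
2. *If $X=UW$ is a unit, then $X\overline X=U\overline U$ and $W$ is a unit.*
3. *If $X=WU$ is a unit, then $W$ is a unit.*

*Proof.* (1) In $VU[w]$ the step overlaps the root redex, so $w=V[v]$ by (WO). This is impossible if $w$ is a variable. For uniqueness, apply the claim to $UV'[y]\to y$, where $V'$ is another choice for $V$.

(2) Applying (1) to $X\overline X[y]\to y$ gives $W\overline X=\overline U$. Hence $X\overline X=U\overline U$. Moreover, $W(\overline XU)=\overline UU$ and $(\overline XU)W=\overline XX$ are collapsing contexts.

(3) The two overlapping redexes in $\overline XWU\overline U[y]$ give $\overline U=\overline XW$. So $(U\overline X)W=U\overline U$ and $W(U\overline X)=X\overline X$ are collapsing contexts. ∎

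**Definition 3.4.** A *block* is a unit or an instance $C\theta$ of a collapsing context. A *tower* is an infinite product of blocks. We write $s\sim s'$ if $s'$ arises from $s$ by replacing towers by towers, at a possibly infinite set of pairwise parallel positions.

For a block $B$, put $B^{-1}=\overline B$ if $B$ is a unit, and $B^{-1}=\Box$ otherwise. Then $BB^{-1}[w]\to w$ and $B^{-1}B[w]\to w$. For a product $X=B_1\cdots B_n$ of blocks, put $X^{-1}=B_n^{-1}\cdots B_1^{-1}$. Both $XX^{-1}$ and $X^{-1}X$ can be erased in finitely many steps. This lets us generalize the oscillating word of Example 3.1.

**Proposition 3.5.** *If $s\sim s'$, then $s$ and $s'$ have a common ancestor.*

*Proof.* It suffices to treat two towers $B_1B_2\cdots$ and $B'_1B'_2\cdots$. Put $X_n=B_1\cdots B_n$ and $Y_n=B'_1\cdots B'_n$. The term $X_1X_1^{-1}Y_1Y_1^{-1}X_2X_2^{-1}Y_2Y_2^{-1}\cdots$ can be bracketed in two ways:
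$$B_1\,(X_1^{-1}Y_1Y_1^{-1}X_1)\,B_2\,(X_2^{-1}Y_2Y_2^{-1}X_2)\,B_3\cdots,$$
$$(X_1X_1^{-1})\,B'_1\,(Y_1^{-1}X_2X_2^{-1}Y_1)\,B'_2\,(Y_2^{-1}X_3X_3^{-1}Y_2)\,B'_3\cdots.$$
Erasing the bracketed parts from the top down gives strongly convergent reductions to the two towers. ∎

**Theorem 3.6.** *If there are two distinct rotating rules, then $\mathrm{UN}^\infty_\to$ fails.*

*Proof.* From each rotating context take its shortest prefix that is a unit, and let $\mathcal A$ be the set of these prefixes. By Lemma 3.3(2), the context from which $A\in\mathcal A$ was taken is $A\overline A$, and distinct elements of $\mathcal A$ are incomparable. In particular $|\mathcal A|\ge2$.

For $A\in\mathcal A$, let $A^+\in\mathcal A$ be the element taken from $\overline AA$. It is a prefix of the unit $\overline A$. Every $A_1\in\mathcal A$ extends to a sequence in $\mathcal A$ with $A_{i+1}\ne A_i^+$ for all $i$.

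The tower $A_1A_2\cdots$ is a normal form. Indeed, by Lemma 3.3(1), a redex rooted in $A_i$ would give $A_{i+1}A_{i+2}\cdots=\overline{A_i}[v]$ for some $v$. Then $A_{i+1}$ and $A_i^+$ would be comparable, hence equal.

Two different choices of $A_1$ thus give two different normal forms. They have a common ancestor by Proposition 3.5. ∎

For confluence, the counterexample known from orthogonal systems [KKSV95] still applies.

**Proposition 3.7.** *If $\mathrm{CR}^\infty$ holds, then the system is almost non-collapsing.*

*Proof.* Let $C,C'$ be collapsing contexts, possibly of the same rule, renamed to have no variables in common. The term $(CC')^\omega$ reduces to $C^\omega$ and to $C'^\omega$. Every redex in $C^\omega$ overlaps one of the displayed $C$-redexes, so $C^\omega$ reduces only to itself. The same holds for $C'^\omega$. Hence $C^\omega=C'^\omega$.

It follows that $C$ and $C'$ are closed and comparable, say $C'=CD$. The two root redexes of $C'[y]$ give $y=D[y]$, so $C=C'$. ∎

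## 4. A Refinement of the Strip Lemma

Part (1) of the next lemma follows from the Parallel Moves Lemma of [EGH+14, Section 6], which is stated there for finite systems. We include a proof along the same lines. Part (2) is a local form of the depth estimate given there for non-collapsing systems.

**Lemma 4.1.** *Let $t\to^\infty s$ and $t\to^*t'$.*

1. *There is a term $u$ with $t'\to^\infty u\leftarrow^\infty s$.*
2. *If $t\to^\infty s$ is internal and $t\to^*t'$ has no collapsing root step, then $t'\to^\infty u$ can be chosen internal.*

*Proof.* By induction, it suffices to treat a single step $t\to t'$. Let $\rho:\ell\to r$ be its rule, and let $L$ be the greatest depth of a position of $\ell$.

(1) By compression, let $t=t_0\to t_1\to\cdots$ be a reduction to $s$ of length at most $\omega$, with steps at positions $q_0,q_1,\dots$. We construct sets $Q_n$ of pairwise parallel positions of $\rho$-redexes in $t_n$. Let $t'_n$ be the result of contracting all these redexes. We start with the singleton $Q_0$ given by $t\to t'$.

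- Suppose the redex contracted at $q_n$ overlaps the $\rho$-redex at some $p\in Q_n$. By (WO), contracting the latter also gives $t_{n+1}$. Put $Q_{n+1}=Q_n\setminus\{p\}$. Then $t'_{n+1}=t'_n$.
- Otherwise, let $Q_{n+1}$ be the set of descendants of $Q_n$. By left-linearity, contracting the residuals of the redex at $q_n$ gives $t'_n\to^\infty t'_{n+1}$. These residuals are parallel and have depth at least $|q_n|-L$.

In both cases $Q_n$ and $Q_{n+1}$ agree at depths less than $|q_n|-L$. If the reduction is finite, we are done. Otherwise the $Q_n$ converge to a set of parallel $\rho$-redexes of $s$. Let $u$ be the result of contracting these. The top $d$ levels of $t'_n$ depend only on the top $d+L$ levels of $t_n$ and $Q_n$. Hence the strongly convergent reduction $t'_0\to^\infty t'_1\to^\infty\cdots$ has limit $u$.

(2) If the step is not at the root, apply (1) in the argument concerned. Otherwise it has the form $\ell\sigma\to r\sigma$, where $r$ is not a variable.

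If no step of $t\to^\infty s$ is rooted in the pattern of $\ell$, then $s=\ell\tau$ with $\sigma\to^\infty\tau$ pointwise, and we take $u=r\tau$. If there is such a step, consider the first one. By (WO) it has the form $\ell\tau\to r\tau$, again with $\sigma\to^\infty\tau$. Then $r\sigma\to^\infty_{>0}r\tau\to^\infty_{>0}s$, and we take $u=s$. ∎

**Definition 4.2.** A term is *firm* if none of its $\to^*$-reducts is a collapsing redex. It is *hypercollapsing* if none of its $\to^*$-reducts is firm.

Both properties are preserved by $\to^*$. Terms that are not hypercollapsing cause no trouble at the root.

**Lemma 4.3.** *Let $s_1\leftarrow^\infty t\to^\infty s_2$, where $t$ is not hypercollapsing. Then there are a firm term $t'$ and terms $s'_1,s'_2$ such that $t\to^*t'\to^\infty_{>0}s'_i\leftarrow^\infty s_i$ for $i=1,2$.*

*Proof.* Take a firm $t_0$ with $t\to^*t_0$. By Lemma 4.1(1), we have $t_0\to^\infty u_i\leftarrow^\infty s_i$ for $i=1,2$. By compression, $t_0\to^*t_1\to^\infty_{>0}u_1$. Applying the same two facts again gives $t_1\to^*t'\to^\infty_{>0}s'_2\leftarrow^\infty u_2$. Since $t_1$ is firm, Lemma 4.1(2) gives $t'\to^\infty_{>0}s'_1\leftarrow^\infty u_1$. ∎

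In orthogonal systems, all reducts of a hypercollapsing term are hypercollapsing. Here this can fail, even with only one rotating rule.

**Example 4.4.** Under $\mathsf{aa}\to\varepsilon$ and $\mathsf c\to\varepsilon$, the word $(\mathsf{ac})^\omega=\mathsf{ac}\,(\mathsf{aca})\,\mathsf c\,(\mathsf{aca})\,\mathsf c\cdots$ is hypercollapsing. Erasing the bracketed parts gives the firm word $\mathsf{ac}^\omega$. This word is still a tower, since $\mathsf a$ is a unit.

## 5. Overlaps with Collapsing Redexes

A collapsing redex can also be destroyed by a non-collapsing rule.

**Example 5.1.** The system $\mathsf{abc}\to\varepsilon$, $\mathsf{bcab}\to\mathsf b$ is weakly orthogonal. The internal step $\mathsf{abcab}\,w\to\mathsf{ab}\,w$ destroys the root redex. But the remaining prefix $\mathsf{ab}$ retains a trace of it: a step can be rooted in this prefix only if the term begins with $\mathsf{abc}$ again.

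We show that such a trace always remains. First we locate the possible overlaps.

**Lemma 5.2.** *Every redex rooted in the pattern of a $C$-redex is rooted on the spine of $C$. Equivalently, no instance of a non-variable subterm of $C$ parallel to the hole is a redex.*

*Proof.* Otherwise some $C\theta[y]$ has a redex that overlaps the root redex and is parallel to the hole. Contracting it leaves a function symbol at the root, whereas contracting the root redex gives $y$. ∎

**Definition 5.3.** Let $C$ be a collapsing context. A *guard* for $C$ is a finite linear term $m$ with the following property: whenever $m\tau\to v$ is a step at a function position of $m$, we have $m\tau=C\theta[v]$ for some $\theta$.

For $p$ on the spine of $C$, a term is *$(C,p)$-guarded* if it is an instance of a guard for $C$ that has a function symbol at $p$.

By (WO), $C[x]$ is a guard for $C$. So every $C$-redex is $(C,p)$-guarded for all $p$ on the spine. By Lemma 3.3(1), if $U$ is a unit, then $U[x]$ is a guard for $U\overline U$.

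**Lemma 5.4 (Overlap).** *Let $t=C\theta[w]$, and let $\Delta$ be a redex of $t$ at a position $q$ on the spine of $C$.*

1. *The term $w$ is $(C,p)$-guarded for every $p<q$. If $\Delta$ is not collapsing, this also holds for $p=q$.*
2. *Suppose that $\Delta$ is collapsing, $q$ is not the root, and $w$ is not a finite normal form. Then $C=U\overline U$ for a unit $U$ with its hole at $q$.*

*Proof.* The union of the two patterns is finite and prefix-closed. Replace the maximal subterms of $t$ outside this union by distinct fresh variables. The resulting finite linear term still has both redexes. Write it as $UV[m]$, where $U$ has its hole at $q$ and $UV$ has its hole where $C$ does. Then:

- $V$ is non-empty, and $UV$ is an instance of $C$;
- $w$ is an instance of $m$;
- every function position of the displayed $m$ lies in the pattern of $\Delta$.

Let $V[m]\to g$ be the contraction of $\Delta$. By (WO),
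$$m=U[g].$$
Since $UV[m]$ is linear, this forces $U$ to be closed.

(1) The term $m=U[g]$ has function symbols at all $p<q$. If $\Delta$ is not collapsing, then $g$ is not a variable, so $m$ has a function symbol at $q$ as well.

It remains to show that $m$ is a guard. Let $m\tau\to v$ be a step at a function position of $m$. As $V$ and $m$ share no variables, we may assume $V\tau=V$. In $V[m\tau]$ this step overlaps $\Delta$, so $g\tau=V[v]$ by (WO). Hence $m\tau=U[g\tau]=UV[v]$, as required.

(2) Now $U$ is non-empty. Let $C'$ be the collapsing context of $\Delta$. Let $h$ and $h'$ be the hole positions of $V$ and $C'$. Then $m$ and $g$ are the subterms of $V[m]$ at $h$ and $h'$ respectively.

We cannot have $h'\le h$, because $g$ is a proper subterm of the finite term $m=U[g]$.

Suppose that $h'$ is parallel to $h$. Then $g$ occurs both in $V$ and in $m$, so it is closed by linearity. Thus $m$ is closed and $w=m$. All positions of $m$ lie in the pattern of $\Delta$, so $m$ is a subterm of $C'$ parallel to the hole. By Lemma 5.2, $w$ is a finite normal form, contrary to the assumption.

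Therefore $h'>h$. Then $g$ lies outside both patterns, so it is a variable. It occurs only once in $m=U[g]$, so $h'$ is the hole position of $VU$. In $UVU[g]$, the first copy of $U$ belongs only to the pattern of the root redex, and the second only to that of $\Delta$. Thus $C=UV_1$ and $C'=V_2U$ for non-empty contexts $V_1,V_2$, which we rename to have no variables in common. The two overlapping redexes of $V_2UV_1[y]$ give $V_1[y]=V_2[y]$. So $V_1=V_2$ is closed, and $U$ is a unit with $\overline U=V_1$. ∎

**Lemma 5.5 (Persistence).** *Let $t$ be $(C,p)$-guarded. Let $t\to^*u$ have no step strictly above $p$ and no collapsing step at $p$. Then $u$ is $(C,p)$-guarded. In particular, if $u$ has a redex at or above $p$, then $u$ is a $C$-redex.*

*Proof.* Consider one step $t=m\tau\to v$ at position $q$, where $m$ is the guard. If $q$ is not a function position of $m$, then $v$ is again an instance of $m$.

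Otherwise $t=C\theta[v]$. If $q$ is outside the pattern of this $C$-redex, then the step preserves the pattern, so $v$ is a $C$-redex. If $q$ is in the pattern, then it is on the spine by Lemma 5.2. By hypothesis, either $p<q$, or $p=q$ and the step is not collapsing. So $v$ is $(C,p)$-guarded by Lemma 5.4(1).

The last assertion holds because all positions at or above $p$ are function positions of the guard. ∎

## 6. Infinitary Confluence

The following lemma replaces the missing closure property of hypercollapsing terms.

**Lemma 6.1.** *Every reduct of a hypercollapsing term reduces to a tower.*

*Proof.* Let $t$ be hypercollapsing and $t\to^\infty s$. We show that $s\to^\infty B[s']$, where $B$ is a block and $s'$ is again a reduct of a hypercollapsing term. Since blocks are non-empty, iterating this gives a strongly convergent reduction to a tower.

We are free to replace $s$ by a reduct. By compression, we may assume that $t\to^\infty s$ is internal. Reduce $t$ in finitely many steps to a collapsing redex, stopping at the first one. This uses no collapsing root step. By Lemma 4.1(2), we may therefore assume the following for some collapsing context $C$ and $k=1$:

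> $(\ast_k)$ The term $t$ is a hypercollapsing $C$-redex, and $t\to^\infty s$ has no step at the top $k$ positions of the spine of $C$.

Suppose that $(\ast_k)$ holds with $k=|C|$, and write $t=C\theta[w]$. By Lemma 5.2, no step of the reduction is rooted in the pattern. So $s=C\theta'[s']$ with $w\to^\infty s'$. The term $w$ is hypercollapsing because $t\to w$, and we are done.

Now let $k<|C|$, and let $p$ be the spine position of depth $k$. The reduction has no step strictly above $p$. Hence $t=K[e]$ and $s=K'[v]$, with both holes at $p$, where $e\to^\infty v$ and $K$ reduces to $K'$ by steps parallel to $p$.

*Case 1: $e$ is hypercollapsing.* Reduce $e\to^*e'$, stopping as soon as the term is a collapsing redex. By Lemma 5.5, $K[e']$ is a $C$-redex $C\theta[w]$. The term $w$ is a $\to^*$-reduct of $t$, so it is hypercollapsing and hence not a normal form.

By Lemma 5.4(2), $C=U\overline U$ for a unit $U$ with its hole at $p$. As $C$ is closed, $K=U$. As $U[y]$ is a normal form, also $K'=U$. Thus $s=U[v]$, where $v$ is a reduct of the hypercollapsing term $e$, and we are done.

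*Case 2: $e$ is not hypercollapsing.* By Lemma 4.3, we have $e\to^*e'\to^\infty_{>0}v'\leftarrow^\infty v$ with $e'$ firm. The term $K[e']$ is hypercollapsing, so it reduces in finitely many steps to a term with a redex strictly above $p$. Stop at the first such term. It has the form $K''[e'']$ with $e'\to^*e''$.

Apply Lemma 5.5, for the parent position of $p$, to the reduction $t\to^*K[e']\to^*K''[e'']$. It shows that $K''[e'']$ is a $C$-redex. Since $K[e]$ is also a $C$-redex and $C[x]$ is linear, $K[e'']$ is a $C$-redex. It is hypercollapsing, being a $\to^*$-reduct of $t$.

Since $e'$ is firm, Lemma 4.1(2) gives $e''\to^\infty_{>0}v''\leftarrow^\infty v'$. Replacing $t$ by $K[e'']$ and $s$ by its reduct $K'[v'']$ establishes $(\ast_{k+1})$.

Case 2 can occur at most $|C|-1$ times, which completes the proof. ∎

We now join two reducts from the top down, in the manner of coinductive confluence proofs such as [Cza15].

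**Theorem 6.2 (Confluence modulo towers).** *In every weakly orthogonal iTRS, if $s_1\leftarrow^\infty t\to^\infty s_2$, then there are $u_1,u_2$ with $s_1\to^\infty u_1\sim u_2\leftarrow^\infty s_2$.*

*Proof.* If $t$ is hypercollapsing, reduce $s_1$ and $s_2$ to towers by Lemma 6.1. Otherwise, by Lemma 4.3, they reduce to terms that have the same root symbol and whose corresponding arguments have common ancestors. Repeat the construction for each pair of arguments.

The $n$-th round takes place at depth at least $n$, so both reductions converge strongly. Their limits agree except at the positions where the hypercollapsing case occurred, and there both have towers. ∎

It remains to determine which towers exist.

**Lemma 6.3.** *Let $C$ be a collapsing context, and suppose that no other collapsing context is rotating. Then every infinite product of units and copies of $C$ equals $C^\omega$.*

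*Proof.* For a unit $U$, both $U\overline U$ and $\overline UU$ are rotating, so both equal $C$. Hence $UC=U\overline UU=CU$. Every finite initial product $X$ therefore commutes with $C$. From $XC^n=C^nX$ we see that $X$ is a prefix of $C^n$ for large $n$. ∎

**Theorem 6.4.** *A weakly orthogonal iTRS is $\mathrm{CR}^\infty$ if and only if it is almost non-collapsing.*

*Proof.* Necessity is Proposition 3.7. Conversely, without collapsing rules there are no towers. With a single closed collapsing context $C$, the only tower is $C^\omega$ by Lemma 6.3. In both cases $\sim$ is equality. So $\to^\infty$ has the diamond property by Theorem 6.2, and $\mathrm{CR}^\infty$ follows by induction on conversions. ∎

**Theorem 6.5.** *For a weakly orthogonal iTRS, each of $\mathrm{NF}^\infty$, $\mathrm{UN}^\infty$ and $\mathrm{UN}^\infty_\to$ holds if and only if at most one rule is rotating.*

*Proof.* By Theorem 3.6, it suffices to derive $\mathrm{NF}^\infty$ when at most one rule is rotating. A tower in normal form would be a product of units. By Lemma 6.3 it would equal $C^\omega$, with $C$ the rotating context, and this term is reducible. So normal forms contain no towers.

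Let $N\leftarrow^\infty t\to^\infty s$ with $N$ a normal form. Theorem 6.2 gives $N\sim u\leftarrow^\infty s$, and therefore $u=N$. Thus the ancestors of $N$ are closed under reduction. They are also closed under taking ancestors, so they include every term convertible to $N$. ∎

**Corollary 6.6.** *Every weakly orthogonal iTRS with one collapsing rule is $\mathrm{NF}^\infty$ and $\mathrm{UN}^\infty$.*

## 7. The Church–Rosser Property Modulo Towers

Theorem 6.2 concerns a single peak. To extend it to conversions, we show that $\sim$ is an equivalence relation compatible with reduction. By the *substitution part* of a block $C\theta$ we mean the positions at or below the variables of $C$.

**Lemma 7.1.** *Every reduct of a tower is a tower.*

*Proof.* We first show, by induction on $|U|$, that if $U$ is a unit and $U[w]$ is a tower, then $w$ is a tower. Write $U[w]=B[T]$ with $B$ a block and $T$ a tower. If $B$ is not a unit, then $U[w]\to T$ at the root, so $w=\overline U[T]$ by Lemma 3.3(1). If $B$ is a unit, it is comparable with $U$. For $B=U$ there is nothing to prove. Otherwise $B=UW$ or $U=BW$, where $W$ is a unit by Lemma 3.3(2). In the first case $w=W[T]$. In the second, $W[w]=T$ and the induction hypothesis applies.

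Next consider one step in a tower. Discarding the blocks above it, we may assume that it is a step $B[T]\to v$ rooted in the first block $B$. If $B=C\theta$, the step either changes only $\theta$ or, by (WO), gives $v=T$. If $B$ is a unit, then $T=\overline B[v]$, so $v$ is a tower by the first paragraph.

Finally, let $T_0\to T_1\to\cdots$ be a reduction of length $\omega$ from a tower, with limit $s$. It suffices to show that $s=B'[s']$ for a block $B'$ and a reduct $s'$ of a tower, since this can be iterated. All $T_n$ are towers, so we may assume that the reduction is internal. The first block of $T_0$ makes it $(C,\epsilon)$-guarded for some $C$, where $\epsilon$ is the root position. By Lemma 5.5, every $T_n$ is $(C,\epsilon)$-guarded.

Write $T_n=B_1B_2\cdots$. For large $j$ and fresh $y$, the term $B_1\cdots B_jB_j^{-1}\cdots B_1^{-1}[y]$ is an instance of the same guard as $T_n$. It reduces internally, in finitely many steps, to $B_1B_1^{-1}[y]$, which is therefore $(C,\epsilon)$-guarded. The latter term has a root step to $y$, so it equals some $C\theta[y]$. Hence $|B_1|\le|C|$, whatever $n$ is.

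Choose $n$ such that all later steps have depth at least $|C|$, and write $T_n=B[T]$ with $B$ the first block. These steps avoid the spine of $B$. By Lemmas 5.2 and 3.3(1), they take place in $T$ or in the substitution part of $B$. So $s$ has the required form. ∎

**Lemma 7.2.** *If $T$ is a tower and $T\sim T'$, then $T'$ is a tower. Consequently, terms related by $\sim$ have their outermost towers at the same positions and agree elsewhere, and $\sim$ is an equivalence relation.*

*Proof.* Let $T=B_1B_2\cdots$, and suppose that the subterm at $p$ is a tower. We claim that one of the following holds:

- $p$ lies in the substitution part of a block;
- the context around $p$ is $B_1\cdots B_{i-1}D$, where $D$ is a prefix of $B_i$ that is empty or a unit.

To prove this, we may assume that $p$ lies in $B_1$, outside its substitution part, and is not the root. Let $\pi$ be the set of function positions of $B_1$ if $B_1$ is a unit, and of $C$ if $B_1=C\theta$. Then $p\in\pi$.

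Write $T=D[B'_1B'_2\cdots]$, with the hole of $D$ at $p$ and with blocks $B'_i$. Let $j$ be the last index for which the root $q$ of $B'_j$ lies in $\pi$, and put $R=B'_{j+1}B'_{j+2}\cdots$. The term
$$t=DB'_1\cdots B'_j\,(B'_j)^{-1}[R]$$
agrees with $T$ on $\pi$ and has a collapsing redex at $q$. It is also a collapsing redex at the root, with $\pi$ inside the pattern. This is clear if $B_1=C\theta$, and follows from Lemma 3.3(1) if $B_1$ is a unit.

The common result of contracting these two redexes is infinite. By Lemmas 5.2 and 5.4(2), $DB'_1\cdots B'_{j-1}$ is a unit. A unit contains no redex, so $B'_1,\dots,B'_{j-1}$ are units. By Lemma 3.3(3), $D$ is a unit. This proves the claim.

Among pairwise parallel positions, at most one is of the second kind. Replacements at positions of the first kind turn blocks into blocks. A replacement at a position of the second kind puts a tower below a finite product of blocks. Hence $T'$ is a tower.

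Now let $s\sim s'$. At every position not strictly below a replaced one, the subterms of $s$ and $s'$ are related by $\sim$. So one is a tower exactly when the other is. The remaining assertions follow. ∎

**Lemma 7.3.** *If $s\sim s'$ and $s\to^\infty v$, then $s'\to^\infty v'$ for some $v'\sim v$.*

*Proof.* First consider one step $s\to v$, contracting a redex $\Delta$. Let $Q$ be the common set of positions of the outermost towers of $s$ and $s'$.

If $\Delta$ is rooted in one of these towers, then $v\sim s\sim s'$ by Lemma 7.1, and we take $v'=s'$. If its pattern is disjoint from these towers, then $\Delta$ is also a redex of $s'$, and contracting it gives $v'\sim v$.

In the remaining case the pattern contains some $p\in Q$. We show that $v$ can also be obtained by a step inside the tower at $p$, which returns us to the first case. Write $s=K[B_1B_2\cdots]$ with the hole of $K$ at $p$. Let $B_j$ be the last block whose root lies in the pattern of $\Delta$. If $B_j$ is not a unit, the assertion follows from (WO).

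Otherwise put $U=B_j$, $D=KB_1\cdots B_{j-1}$ and $R=B_{j+1}B_{j+2}\cdots$. For fresh $y$, the redex $\Delta$ is present in $DU[y]$. Let $e$ be the result of contracting it there, so that $v=e[y:=R]$. In $DU\overline U[y]$, the redex $\Delta$ overlaps the displayed $U\overline U$-redex. Hence
$$e[y:=\overline U[y]]=D[y].$$
So $y$ occurs exactly once in $e$, and $e=E[y]$ for a context $E$ with $E\overline U=D$. Therefore
$$s=E\,\overline UU[R]\to E[R]=v.$$
The subterm $\overline UU[R]$ is a tower. Its position and $p$ both lie at or above the hole of $D$. Since $p$ is outermost, this step takes place inside the tower at $p$.

Now let $s=s_0\to s_1\to\cdots$ be a reduction to $v$ of length at most $\omega$. We obtain terms $s'_n\sim s_n$, with $s'_0=s'$, such that each step is either omitted or copied at the same position. This gives a strongly convergent reduction $s'\to^\infty v'$. The finite case is clear, so assume that the length is $\omega$.

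Let $p$ be a position where $v$ and $v'$ carry different symbols. Choose $n$ such that all later steps have depth greater than $|p|$. Then $s_n$ and $s'_n$ differ at $p$, so both have towers at some $p'\le p$. By Lemma 7.1, so do $v$ and $v'$. Hence $v\sim v'$. ∎

**Theorem 7.4 (Church–Rosser modulo towers).** *In every weakly orthogonal iTRS, $s=^\infty s'$ if and only if there are $u,u'$ with*
$$s\to^\infty u\sim u'\leftarrow^\infty s'.$$
*In particular, two normal forms are convertible if and only if they are related by $\sim$, and in that case they have a common ancestor.*

*Proof.* Sufficiency follows from Proposition 3.5. For necessity we use induction on the conversion. The displayed relation is reflexive, and it is preserved when $s'$ is replaced by an ancestor.

Suppose instead that $s'\to^\infty s''$. Theorem 6.2 gives $u'\to^\infty v'\sim v''\leftarrow^\infty s''$. Lemma 7.3 gives $u\to^\infty v\sim v'$, and $v\sim v''$ by Lemma 7.2. Hence $s\to^\infty v\sim v''\leftarrow^\infty s''$.

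The last assertion follows from Proposition 3.5, since normal forms reduce only to themselves. ∎

## 8. Conclusions

Weakly orthogonal iTRSs fall into three classes. The systems in all three are Church–Rosser modulo towers.

| Class | Example | $\mathrm{CR}^\infty$ | $\mathrm{NF}^\infty$, $\mathrm{UN}^\infty$ |
|---|---|---|---|
| Almost non-collapsing | $\mathsf{aa}\to\varepsilon$ | yes | yes |
| Not almost non-collapsing, at most one rotating rule | $\mathsf{aa}\to\varepsilon,\ \mathsf c\to\varepsilon$ | no | yes |
| At least two rotating rules | $\mathsf{aa}\to\varepsilon,\ \mathsf{bb}\to\varepsilon$ | no | no |

The class of a system depends only on its collapsing rules. For finitely many rules, all these properties are therefore decidable by inspection. The first and last rows also show that $\mathrm{UN}^\infty$ is not preserved by disjoint unions of weakly orthogonal systems, even when both are $\mathrm{CR}^\infty$.

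We have not treated the diamond and triangle properties of multi-steps in the presence of collapsing rules, nor higher-order systems. For the latter, the confluence criterion already fails in the orthogonal case [KS09].
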